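\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\e{{\mathrm{e}}}
\def\eps{\varepsilon}
\def\dif{{\mathord{{\rm d}}}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mW{{\mathbb W}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Singular Langevin equations]{A short proof of well-posedness and exponential ergodicity for singular Langevin equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Xie on Langevin equations with an $L^p$ velocity field. Non-explosion and the Lyapunov inequality are both deduced from one exponential moment bound for the equation without the singular field, and this bound rests on an integration by parts. The argument needs no distinction of cases, and it allows the force to grow exponentially in the energy for every $p>d\vee2$.

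\bigskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} Primary 60H10; Secondary 37A25, 82C31

\medskip
\noindent\textbf{Keywords and Phrases:} Langevin equation; singular drift; Feynman--Kac formula; Harris' theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X_t&=V_t\dif t, & X_0&=x\in\mR^d,\\
\dif V_t&=\big[-\gamma V_t-\nabla F(X_t)+G(V_t)\big]\dif t+\dif W_t,\quad & V_0&=v\in\mR^d.
\end{aligned}\right.
\end{equation}
Here $\gamma>0$, the potential $F:\mR^d\to[0,\infty)$ is smooth, the field $G:\mR^d\to\mR^d$ is Borel, and $W$ is a $d$-dimensional Brownian motion. We write $y=(x,v)$ and $Y=(X,V)$. A solution is a continuous adapted process, defined for all $t\geq0$, such that $\int_0^t|G(V_s)|\dif s<\infty$ and \eqref{sde} holds almost surely.

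For $G\equiv0$ this is the classical Langevin equation, with generator
$$
\sL=v\cdot\nabla_x+b(y)\cdot\nabla_v+\tfrac12\Delta_v,\qquad b(y):=-\gamma v-\nabla F(x).
$$
Its ergodic theory is well developed, see \cite{MSH,Wu01}. Following \cite{MSH}, one assumes that for some $C_0>0$ and $\vartheta\in(0,1)$,
\begin{equation}\label{FF}
\tfrac12\langle x,\nabla F(x)\rangle\geq\vartheta F(x)+\gamma^2\frac{\vartheta(2-\vartheta)}{8(1-\vartheta)}|x|^2-C_0,
\end{equation}
and works with the function
\begin{equation}\label{H}
\begin{aligned}
\cH(y)&:=1+F(x)+\tfrac12|v|^2+\tfrac\gamma2\langle x,v\rangle+\tfrac{\gamma^2}4|x|^2\\
&\phantom{:}=1+F(x)+\tfrac12\big|v+\tfrac\gamma2x\big|^2+\tfrac{\gamma^2}8|x|^2.
\end{aligned}
\end{equation}
By \eqref{FF}, there are $c,C>0$ with
\begin{equation}\label{LH}
\sL\cH=\tfrac d2-\tfrac\gamma2|v|^2-\tfrac\gamma2\langle x,\nabla F(x)\rangle\leq-2c\cH+C.
\end{equation}
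When $G$ is not locally bounded, no such pointwise inequality is available for $\sL+G\cdot\nabla_v$. Song and Xie \cite{SX} showed that the following property survives nevertheless.

\begin{definition}
An invariant distribution $\mu$ of a Markov semigroup $(P_t)$ on $\mR^{2d}$ is $\cH$-uniformly exponentially ergodic if, for some $C,\eta>0$,
$$
|P_tf(y)-\mu(f)|\leq C\cH(y)\e^{-\eta t}
$$
whenever $t\geq0$, $y\in\mR^{2d}$ and $f$ is Borel with $|f|\leq\cH$.
\end{definition}

We prove their theorem in a stronger form.

\begin{theorem}\label{main}
Suppose that $G\in L^p(\mR^d)$ for some $p\in(d\vee2,\infty]$. Then \eqref{sde} has a unique strong solution for every $y\in\mR^{2d}$. Suppose in addition that \eqref{FF} holds and that, for some $C_1>0$,
\begin{equation}\label{growth}
|\nabla F(x)|\leq\exp\big\{C_1(1+|x|^2+F(x))\big\}.
\end{equation}
Then the solution has exactly one invariant distribution, and this distribution is $\cH$-uniformly exponentially ergodic.
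\end{theorem}

In \cite[Theorem 1.2]{SX}, the place of \eqref{growth} is taken by either of the conditions
\begin{enumerate}[{\bf(A)}]
\item $|\nabla F(x)|^2\leq C_1(1+|x|^2+F(x))$;
\item $|\nabla F(x)|\leq C_1(1+|x|^2+F(x))$ and $p>2d$.
\end{enumerate}
Both imply \eqref{growth}, so Theorem \ref{main} contains that result. The gain is already visible for a quartic potential.

\begin{example}
Let $d\geq2$, $F(x)=|x|^4$ and $G(v)=v|v|^{-1-\alpha}1_{\{0<|v|\leq1\}}$. Theorem \ref{main} applies for all $\alpha\in(0,1)$, whereas {\bf(A)} fails and {\bf(B)} requires $\alpha<1/2$.
\end{example}

Let us compare our argument with the earlier ones. The proof in \cite{SX} uses two global Krylov estimates, one for each of {\bf(A)} and {\bf(B)}, and the first requires solving a quasi-linear elliptic equation in Sobolev spaces. Ergodicity is then obtained through the strong Feller property and irreducibility. In the arXiv version of \cite{SX}, non-explosion is derived along with these global estimates, hence under the additional assumptions on $F$. Ren, Grothaus and Wang \cite{RGW} treat more general degenerate systems by composing a Lyapunov function with Zvonkin's transform. This calls for a strengthened Lyapunov condition to absorb the error terms, and their small sets come from the Harnack inequality for kinetic equations with rough coefficients. For polynomial and Coulomb type velocity fields, which lie outside the present class, see Mian and Nguyen \cite{MN}.

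Our starting point is that the Hamiltonian flow preserves volume and energy. The force $\nabla F$ therefore cancels from a weighted $L^2$ estimate for
$$
y\longmapsto\mE\exp\Big\{\int_0^T|g(V_s)|^2\dif s\Big\},\qquad g\in L^p(\mR^d),
$$
where $V$ is the velocity of the \emph{classical} Langevin process started at $y$. Running the process for a short time turns this into a pointwise bound. That bound is Novikov's condition, so it yields a global weak solution for every $F\geq0$. Its logarithm controls $\mE\int_0^1|G(V_s)|^2\dif s$ along that solution, which is all one needs to keep $\cH$ as a Lyapunov function. Finally, the overlap of transition probabilities required by Harris' theorem is read off from the Girsanov density. No nonlinear equation, strong Feller property, irreducibility or hypoelliptic regularity theorem is used.

Several ingredients are borrowed. Bounding a Feynman--Kac semigroup in $L^2$ through the symmetric part of the generator is a known device, see Wu \cite{Wu00}. Wang \cite{Wa} proved non-explosion of non-degenerate SDEs by passing from an integrated bound to Novikov's condition; he used a local Harnack inequality where we use a stopping argument. Checking the local Dobrushin condition by the Girsanov transform is a method of Veretennikov, see \cite{Ve}. For pathwise uniqueness we follow the usual route of Zvonkin \cite{Zv} and Krylov--R\"ockner \cite{KR}, applied to the velocity as in \cite{SX,RGW}, with an exponential weight as in \cite{FF} in place of the stochastic Gronwall lemma.

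Section 2 contains the estimates, and Section 3 deduces Theorem \ref{main} from them. The letter $C$ stands for finite constants that may vary between lines, $\|\cdot\|_q$ is the norm of $L^q(\mR^d)$, and $q'$ is the exponent conjugate to $q$.

\section{Krylov type estimates for \eqref{sde}}

We prove the $L^2$ estimate in Subsection 2.1 and its pointwise consequences in Subsection 2.2. Subsection 2.3 is needed only for uniqueness. Throughout, $p>d\vee2$.

\subsection{A weighted energy estimate}
Put $B(y):=(v,b(y))$, so that $\sL=B\cdot\nabla+\frac12\Delta_v$, and put $U(y):=1+|y|^2+2F(x)$. Then
\begin{equation}\label{U}
\Div B=-\gamma d,\qquad B\cdot\nabla U=2\langle x,v\rangle-2\gamma|v|^2\leq U,\qquad|\nabla_vU|=2|v|\leq U.
\end{equation}
In particular $\sL U\leq U+d$. Hence the equation with $G\equiv0$, whose coefficients are locally Lipschitz, has a non-explosive strong Markov solution. Denote its law on $C([0,\infty);\mR^{2d})$ by $\mQ^y$ and the corresponding expectation by $\mE^y_\mQ$.

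In this subsection and the next, $Y=(X,V)$ is the coordinate process, $(\sF_t)$ is its filtration, and $T>0$ is fixed. For a Borel function $g$ on $\mR^d$ set
$$
A_t(g):=\int_0^t|g(V_s)|^2\dif s,\qquad\Psi_g(y):=\mE^y_\mQ\e^{A_T(g)}.
$$
The constants in Lemmas \ref{L2} and \ref{point} depend only on $d,p,\gamma,T$ and an upper bound for $\|g\|_p$.

\begin{lemma}\label{L2}
If $p<\infty$ and $g\in C_0^\infty(\mR^d)$, then $\int_{\mR^{2d}}\Psi_g^2\,U^{-2d}\dif y\leq C$.
\end{lemma}

\begin{proof}
Assume first that $F$ has compact support. Then all derivatives of $B$ are bounded. So $\psi_t(y):=\mE^y_\mQ\e^{A_t(g)}$ is bounded for $t\leq T$ together with its derivatives in $y$, and it solves the Feynman--Kac equation $\partial_t\psi=\sL\psi+g^2\psi$ with $\psi_0=1$. Let $w:=U^{-d}$ and $\phi:=w\psi$. As $w^2\leq(1+|y|^2)^{-2d}$ and $B$ grows linearly, we may integrate by parts over $\mR^{2d}$:
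\begin{align*}
\frac{\dif}{\dif t}\int\phi^2&=\int w^2\big[B\cdot\nabla(\psi^2)+\psi\Delta_v\psi+2g^2\psi^2\big]\\
&=\int\psi^2\big[|\nabla_vw|^2-\Div(w^2B)\big]+\int\big[2g^2\phi^2-|\nabla_v\phi|^2\big].
\end{align*}
By \eqref{U}, the first bracket in the last line is at most $(d^2+\gamma d+2d)w^2$. For the second, fix $x$ and apply the inequalities of H\"older, Gagliardo--Nirenberg and Young in the variable $v$:
\begin{align*}
2\int g^2\phi^2\dif v\leq2\|g\|_p^2\|\phi\|_{2p/(p-2)}^2&\leq C\|\nabla_v\phi\|_2^{2d/p}\|\phi\|_2^{2-2d/p}\\
&\leq\|\nabla_v\phi\|_2^2+C\|\phi\|_2^2.
\end{align*}
Thus $\frac{\dif}{\dif t}\int\phi^2\leq C\int\phi^2$. Since $\int\phi_0^2\leq\int(1+|y|^2)^{-2d}<\infty$, the claim follows, with a constant independent of $F$.

For general $F$, apply this to $F_n:=\chi(\cdot/n)F$, where $\chi\in C_0^\infty(\mR^d;[0,1])$ equals $1$ near the origin. The corresponding weights satisfy $U_n\leq U$, and the corresponding functions $\Psi_{g,n}$ converge pointwise to $\Psi_g$ by non-explosion. Fatou's lemma concludes the proof.
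\end{proof}

\subsection{Pointwise estimates by the Girsanov transform}
Let $\mW^y$ be the law of the free process $(x+tv+\int_0^tW_s\dif s,\;v+W_t)$, with expectation $\mE^y_\mW$. We recall three standard facts. First, under $\mW^y$ the vector $Y_t$ is Gaussian and its covariance matrix has determinant $(t^4/12)^d$, so its density is at most $t^{-2d}$. Second, Girsanov's theorem, applied up to the exit times of balls, and non-explosion give
\begin{equation}\label{D}
\frac{\dif\mQ^y}{\dif\mW^y}\Big|_{\sF_t}=D_t:=\exp\Big\{\int_0^tb(Y_s)\cdot\dif V_s-\frac12\int_0^t|b(Y_s)|^2\dif s\Big\}.
\end{equation}
Third, $\mE^y_\mW A_t(g)\leq\|g\|_p^2\int_0^t(2\pi s)^{-d/p}\dif s$ by H\"older's inequality. For $t$ so small that this is at most $1/2$, Khasminskii's lemma gives $\sup_y\mE^y_\mW\e^{A_t(g)}\leq2$. By the Markov property,
\begin{equation}\label{kh}
\sup_y\mE^y_\mW\e^{A_1(g)}\leq C(d,p,\|g\|_p).
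\end{equation}

The distance over which $\mQ^y$ and $\mW^y$ are comparable is measured by
$$
\rho(y):=\inf_{z\in\mR^{2d}}\Big\{|y-z|+\frac1{U(z)+|b(z)|}\Big\}\in(0,1].
$$
This is the largest $1$-Lipschitz function below $1/(U+|b|)$.

\begin{lemma}\label{point}
For every Borel $g\in L^p(\mR^d)$ and every $y\in\mR^{2d}$, we have $\Psi_g(y)\leq C\rho(y)^{-3d}$.
\end{lemma}

\begin{proof}
By \eqref{D}, $V_t$ has a density under $\mQ^y$ for each $t>0$. So the case $p=\infty$ is trivial. For $p<\infty$, approximating $g$ in $L^p$ and almost everywhere and using Fatou's lemma, we may assume $g\in C_0^\infty(\mR^d)$. Then $\Psi:=\Psi_g$ is bounded, and $S:=\sup\rho^{6d}\Psi^2$ is finite.

Fix $y$, and let $O$ be the closed ball of radius $r:=\rho(y)/2$ around $y$. On $O$ we have $\rho\geq r$, and therefore
\begin{equation}\label{ball}
U+|b|\leq r^{-1},\qquad\Psi^2\leq Sr^{-6d}.
\end{equation}
Let $\sigma$ be the hitting time of $\partial O$. Put $\delta:=\eps r^2$ with $\eps\in(0,1/2]$, and $\tau:=\sigma\wedge\delta$. Since $A_T\leq A_{\tau+T}$, the strong Markov property gives
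$$
\Psi(y)\leq\mE^y_\mQ\big[\e^{A_\tau(g)}\Psi(Y_\tau)\big]=\mE^y_\mW\big[D_\tau\e^{A_\tau(g)}\Psi(Y_\tau)\big].
$$
We have $\int_0^\tau|b(Y_s)|^2\dif s\leq1$, so $\mE^y_\mW D_\tau^4\leq\e^6$. Also $\mE^y_\mW\e^{4A_\tau(g)}\leq C$ by \eqref{kh} applied to $2g$. H\"older's inequality and the bound on the density of $Y_\delta$ now yield
$$
\Psi(y)^2\leq C\,\mE^y_\mW\Psi(Y_\tau)^2\leq C\delta^{-2d}\int_O\Psi^2+C\,\mW^y(\sigma\leq\delta)\sup_O\Psi^2.
$$
By Lemma \ref{L2} and \eqref{ball}, $\int_O\Psi^2\leq Cr^{-2d}$. Up to time $\delta$, the free process moves by at most $\delta|v|+2\sup_{s\leq\delta}|W_s|$, and $\delta|v|\leq\delta U(y)\leq r/2$. So by Doob's inequality,
$$
\mW^y(\sigma\leq\delta)\leq\mP\Big(\sup_{s\leq\delta}|W_s|\geq r/4\Big)\leq16d\eps.
$$
Altogether $r^{6d}\Psi(y)^2\leq C(\eps^{-2d}+\eps S)$, with $C$ independent of $y$ and $\eps$. Taking the supremum over $y$ gives $S\leq C(\eps^{-2d}+\eps S)$, and it remains to choose $\eps$ with $C\eps\leq1/2$.
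\end{proof}

We can now add the singular field.

\begin{lemma}\label{exist}
Let $G\in L^p(\mR^d)$. For every $y$, equation \eqref{sde} has a weak solution on $[0,T]$ whose law $\mP^y$ is given by
\begin{equation}\label{dens}
\frac{\dif\mP^y}{\dif\mW^y}\Big|_{\sF_T}=\exp\Big\{\int_0^Ta_s\cdot\dif V_s-\frac12\int_0^T|a_s|^2\dif s\Big\},\quad a_s:=b(Y_s)+G(V_s).
\end{equation}
Write $\mE^y$ for its expectation. For every $\eps>0$ there is $C_\eps$, independent of $y$, such that
\begin{equation}\label{log}
\mE^y\int_0^T|G(V_s)|^2\dif s\leq C_\eps+\eps\log\frac1{\rho(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Under $\mQ^y$, the process $W^0_t:=V_t-v-\int_0^tb(Y_s)\dif s$ is a Brownian motion. Put $A:=A_T(G)$ and $N:=\int_0^TG(V_s)\cdot\dif W^0_s$. Lemma \ref{point} gives Novikov's condition. Hence $\mP^y:=\e^{N-A/2}\mQ^y$ is a probability measure on $\sF_T$ under which $Y$ solves \eqref{sde}. Multiplying its density by $D_T$ gives \eqref{dens}.

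Let $\theta>0$. Since $\mE^y_\mQ\e^{2N-2A}\leq1$, the Jensen and Cauchy--Schwarz inequalities and Lemma \ref{point} show that
$$
\e^{\theta\mE^yA}\leq\mE^y\e^{\theta A}=\mE^y_\mQ\big[\e^{N-A}\e^{(\theta+1/2)A}\big]\leq\big(\mE^y_\mQ\e^{(2\theta+1)A}\big)^{1/2}\leq C_\theta\,\rho(y)^{-3d/2}.
$$
Take logarithms and choose $\theta=3d/(2\eps)$.
\end{proof}

\subsection{A local estimate by the resolvent}
Uniqueness concerns arbitrary solutions, for which \eqref{dens} is not yet known, so we need a rough bound on their occupation times. Let $p<\infty$ and $\lambda>0$. The operator $\cR:=(\lambda-\frac12\Delta)^{-1}$ on $\mR^d$ is convolution with $\int_0^\infty\e^{-\lambda t}h_t\dif t$, where the heat kernel $h_t$ satisfies $\|h_t\|_{q'}\leq Ct^{-d/(2q)}$ and $\|\nabla h_t\|_{p'}\leq Ct^{-1/2-d/(2p)}$. As $p>d$, Young's convolution inequality gives, for $q\in\{p/2,p\}$,
\begin{equation}\label{res}
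\|\cR f\|_\infty\leq C_\lambda\|f\|_q,\qquad\|\nabla\cR f\|_\infty\leq\kappa_\lambda\|f\|_p,\qquad\|\nabla\cR f\|_p\leq\kappa_\lambda\|f\|_{p/2},
\end{equation}
where $\kappa_\lambda\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{local}
Let $p<\infty$, let $\beta\in L^p(\mR^d)$ be non-negative and Borel, and let $\tau$ be a bounded stopping time. Suppose that $\dif V_t=a_t\dif t+\dif W_t$, where $|a_t|\leq\beta(V_t)$ for $t<\tau$ and $\mE\int_0^\tau\beta(V_t)\dif t<\infty$. Then there is $C$ such that for all Borel $f$,
$$
\mE\int_0^\tau|f(V_t)|\dif t\leq C\|f\|_q,\qquad q\in\{p/2,p\}.
$$
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\kappa_\lambda\|\beta\|_p\leq1/3$ and set $\cT f:=\beta|\nabla\cR f|$. By \eqref{res}, $\cT$ is continuous on $L^p$, and $\|\cT f\|_q\leq\frac13\|f\|_q$ for both values of $q$. Define a finite measure by $m(f):=\mE\int_0^\tau\e^{-\lambda t}f(V_t)\dif t$. For $f\in C_0^\infty(\mR^d)$, It\^o's formula for $\e^{-\lambda t}\cR f(V_t)$ gives
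\begin{equation}\label{it}
|m(f)|\leq2\|\cR f\|_\infty+m(\cT f).
\end{equation}
Since $m(\beta)<\infty$, the right side is at most $C\|f\|_p$. So $m$ has a density in $L^{p'}$. This proves the case $q=p$ and extends \eqref{it} to all $f\in L^p$. For $f\in L^p\cap L^{p/2}$, iterating \eqref{it} gives
$$
|m(f)|\leq2C_\lambda\sum_{k=0}^{n-1}3^{-k}\|f\|_{p/2}+C3^{-n}\|f\|_p.
$$
Let $n\to\infty$, and pass to general $f$ by monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with Zvonkin's argument. It uses two classical facts, valid for $1<p<\infty$. The operator $\cR$ maps $L^p$ into $W^{2,p}$, see \cite[Chapter V]{St}. For every $h\in W^{1,p}(\mR^d)$ there is a non-negative $g\in L^p(\mR^d)$ such that
\begin{equation}\label{lip}
|h(v)-h(v')|\leq|v-v'|\big(g(v)+g(v')\big)
\end{equation}
for all $v,v'$ outside a null set, see \cite{Haj}.

\begin{lemma}\label{uniq}
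If $G\in L^p(\mR^d)$ with $p\in(d\vee2,\infty]$, then pathwise uniqueness holds for \eqref{sde} on every time interval.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be solutions with the same initial point and Brownian motion. It suffices to show, for each large $R$, that they agree up to the first time $\tau$ at which
$$
t+|Y_t|+|Y'_t|+\int_0^t\big(|G(V_s)|+|G(V'_s)|\big)\dif s
$$
reaches $R$. We may thus replace $G$ by $G1_{\{|v|\leq R\}}$ and assume $p<\infty$. Lemma \ref{local} applies to both $V$ and $V'$, with $\beta:=|G|+1_{\{|v|\leq R\}}\sup_{|z|\leq R}|b(z)|$.

Choose $\lambda$ with $\kappa_\lambda\|G\|_p\leq1/3$. By \eqref{res}, the map $f\mapsto G+(G\cdot\nabla)\cR f$ is a contraction of $L^p(\mR^d;\mR^d)$, and its fixed point $f$ satisfies $\|f\|_p\leq\frac32\|G\|_p$. Hence $u:=\cR f\in W^{2,p}\cap C_b^1$ satisfies
$$
\lambda u-\tfrac12\Delta u-(G\cdot\nabla)u=G,\qquad\|\nabla u\|_\infty\leq\tfrac12.
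$$
Put $\Phi(v):=v+u(v)$. For $t\leq\tau$,
\begin{equation}\label{zv}
\dif\Phi(V_t)=\big[\lambda u(V_t)+\nabla\Phi(V_t)b(Y_t)\big]\dif t+\nabla\Phi(V_t)\dif W_t,
\end{equation}
and likewise for $Y'$. To see this, apply It\^o's formula to $u_n:=\cR f_n$, where $f_n\in C_0^\infty$ and $f_n\to f$ in $L^p$. Then $u_n\to u$ in $C_b^1$ and $\Delta u_n\to\Delta u$ in $L^p$, so Lemma \ref{local} with $q=p$ allows us to pass to the limit.

Let $g$ be as in \eqref{lip} for $h=\nabla u$. By Lemma \ref{local}, neither $V$ nor $V'$ spends positive time in the exceptional null set before $\tau$. Set
$$
\xi_t:=|X_t-X'_t|^2+|\Phi(V_t)-\Phi(V'_t)|^2\geq\tfrac14|Y_t-Y'_t|^2.
$$
As $b$ is bounded and Lipschitz on $\{|y|\leq R\}$, \eqref{lip} and \eqref{zv} give, for $t\leq\tau$,
$$
\dif\xi_t\leq\xi_t\dif\Lambda_t+\dif M_t,\qquad\Lambda_t:=C\int_0^t\big(1+g(V_s)^2+g(V'_s)^2\big)\dif s,
$$
where $M$ is a local martingale. Lemma \ref{local} with $q=p/2$ shows that $\Lambda_\tau<\infty$ almost surely. Thus $\e^{-\Lambda_{t\wedge\tau}}\xi_{t\wedge\tau}$ is a non-negative local supermartingale starting from $0$. It vanishes, and so does $\xi_{t\wedge\tau}$.
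\end{proof}

For the long time behavior we use Harris' theorem in the following form. Let $P$ be a Markov kernel and $\cH\geq1$ a measurable function. Suppose that
\begin{enumerate}[(i)]
\item $P\cH\leq\theta\cH+C$ for some $\theta\in(0,1)$ and $C<\infty$;
\item for each $R$ there is $\alpha>0$ such that $|P(y,\Gamma)-P(y',\Gamma)|\leq1-\alpha$ for all measurable $\Gamma$ and all $y,y'\in\{\cH\leq R\}$.
\end{enumerate}
Then $P$ has a unique invariant distribution $\mu$, we have $\mu(\cH)<\infty$, and there are $C,\eta>0$ such that $|P^nf-\mu(f)|\leq C\e^{-\eta n}\cH$ whenever $|f|\leq\cH$. See \cite[Section 18.4]{DMPS} or \cite{Ha}. The short proof in \cite{HM} also gives this version, since it uses the minorizing measure for only one pair of points at a time.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{exist} and \ref{uniq} and the Yamada--Watanabe theorem, \eqref{sde} has a unique strong solution on each $[0,T]$, hence on $[0,\infty)$, and its law is given by \eqref{dens}. Since existence and uniqueness in law hold for every initial point, the solutions form a Markov family with Borel transition kernels $P_t$. For these general facts see \cite[Chapter 21]{Ka}.

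Now assume \eqref{FF} and \eqref{growth}. For some $k\geq1$ we have $U+|b|+|\nabla U|\leq\e^{kU}$. So $k^{-1}\e^{-kU}$ is $1$-Lipschitz and lies below $1/(U+|b|)$, hence below $\rho$. As $U\leq C\cH$ by \eqref{H}, we get
\begin{equation}\label{rho}
\log(1/\rho)\leq C\cH.
\end{equation}
By \eqref{H} we also have $|\nabla_v\cH|^2\leq2\cH$, so \eqref{LH} gives
$$
\sL\cH+G\cdot\nabla_v\cH\leq-c\cH+C(1+|G|^2).
$$
Apply It\^o's formula to $\e^{ct}\cH(Y_t)$, localize, and use Fatou's lemma. In view of \eqref{log} and \eqref{rho}, for every $\eps>0$ and all $t\in[0,1]$,
\begin{equation}\label{drift}
P_t\cH(y)\leq\e^{-ct}\cH(y)+C\big(1+\mE^yA_1(G)\big)\leq(\e^{-ct}+\eps)\cH(y)+C_\eps.
\end{equation}
With $\eps<1-\e^{-c}$, this is condition (i) for $P=P_1$. The sets $\{\cH\leq R\}$ are compact, so (ii) follows from Lemma \ref{dob} below.

Let $\mu$ be the unique invariant distribution of $P_1$. Each $\mu P_t$ is invariant for $P_1$ and therefore equals $\mu$. Hence $\mu$ is the unique invariant distribution of $(P_t)$. Finally, if $|f|\leq\cH$ and $t=n+s$ with $n$ an integer and $s\in[0,1)$, then Harris' theorem and \eqref{drift} give
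$$
|P_tf-\mu(f)|\leq P_s|P_nf-\mu(f)|\leq C\e^{-\eta n}P_s\cH\leq C\e^{-\eta t}\cH.
$$
Vector-valued $f$ are treated componentwise.
\end{proof}

It remains to verify the overlap condition. This requires neither \eqref{FF} nor \eqref{growth}.

\begin{lemma}\label{dob}
For every compact $K\subset\mR^{2d}$ there is $\alpha>0$ such that $|P_1(y,\Gamma)-P_1(y',\Gamma)|\leq1-\alpha$ for all $y,y'\in K$ and all Borel sets $\Gamma$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform distribution on the unit ball of $\mR^{2d}$. Replacing $\Gamma$ by its complement if necessary, assume $\nu(\Gamma)\geq1/2$. It is then enough to show that $P_1(y,\Gamma)\geq\alpha$ for all $y\in K$. The Gaussian density of $Y_1$ under $\mW^y$ is bounded below on the unit ball, uniformly in $y\in K$. Thus $\mW^y(Y_1\in\Gamma)\geq2\alpha_0$ for some $\alpha_0>0$ depending only on $K$.

Write the density \eqref{dens} with $T=1$ as $\e^{J-I/2}$, where $J:=\int_0^1a_s\cdot\dif V_s$ and $I:=\int_0^1|a_s|^2\dif s$. By \eqref{kh} and the local boundedness of $b$,
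$$
\lim_{n\to\infty}\sup_{y\in K}\mW^y(I>n)=0.
$$
Stopping the stochastic integral when its quadratic variation exceeds $n$ and using Chebyshev's inequality, we also get $\mW^y(|J|>n,\,I\leq n)\leq1/n$. So there is $n$ such that $\mW^y(J-I/2<-2n)\leq\alpha_0$ for all $y\in K$. Therefore
\[
P_1(y,\Gamma)\geq\e^{-2n}\,\mW^y\big(Y_1\in\Gamma,\ J-I/2\geq-2n\big)\geq\e^{-2n}\alpha_0=:\alpha.\qedhere
\]
\end{proof}

\end{document}
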